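\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Dlis}{\mathrm{D}_{\mathrm{lis}}}
\newcommand{\Dcons}{\mathrm{D}_{\mathrm{cons}}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
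\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\spe}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{t-Structures on lisse and constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the schemes on which lisse pro\'etale sheaves carry the standard t-structure for every t-admissible condensed coefficient ring. We do the same for constructible sheaves on quasi-separated schemes. The answer is a bound on the length of zigzags of specializations. It replaces the finiteness of the set of irreducible components in a theorem of Hemo, Richarz and Scholbach.

We also find the exact condition for real and complex coefficients on qcqs schemes. For $\Q_\ell$-coefficients, the t-structure on lisse sheaves exists on all open subschemes if and only if the scheme is locally connected. Its existence on a single scheme is not a topological property, and can depend on $\ell$ in an arbitrary way.
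\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Noetherian scheme, kernels and cokernels of maps of $\ell$-adic local systems are again local systems. On a general scheme this fails: a continuous $\Q_\ell$-valued function may have a zero set which is not open.

A framework for such questions was set up by Hemo, Richarz and Scholbach \cite{HRS}. For a scheme $X$ and a condensed ring $\Lambda$, let $\D(X,\Lambda)$ be the derived $\infty$-category of $\Lambda$-sheaves on the pro\'etale site \cite{BS}. Its dualizable objects are called \emph{lisse}. An object is \emph{constructible} if, on each affine open, it is lisse along a finite constructible stratification. This gives full subcategories $\Dlis(X,\Lambda)\subset\Dcons(X,\Lambda)$. The standard t-structure restricts to one of them precisely when that subcategory is closed under truncation.

The ring $\Lambda$ is \emph{t-admissible} if $\Lambda_*=\Lambda(*)$ is regular coherent and $\Lambda_*\to\Lambda(T)$ is flat for every extremally disconnected profinite set $T$. For such $\Lambda$, it is proved in \cite[Theorems 1.5, 6.2]{HRS} that $\Dlis(X,\Lambda)$ is closed under truncation if $X$ has locally finitely many irreducible components. The same is proved for $\Dcons(X,\Lambda)$ if all constructible subsets have this property. Some hypothesis on $X$ is needed by \cite[Remark 6.4]{HRS}. In this paper we find the necessary and sufficient one.

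Write $y\spe x$ if $x$ is a specialization of $y$, and write $X^\cons$ for $X$ with its constructible topology.

\begin{definition}
A \emph{family of points} of $X$ is a continuous map $a\colon T\to X^\cons$ from an extremally disconnected profinite set. For two families on $T$, write $a\spe a'$ if $a(t)\spe a'(t)$ for all $t$. Two families are \emph{linked} if they are equivalent under the equivalence relation generated by $\spe$. The scheme $X$ is \emph{zigzag-bounded} if every family is linked to a locally constant one.
\end{definition}

For quasi-compact quasi-separated (qcqs) schemes this is elementary, see Lemma \ref{lem:bounded}. It says that $X$ has finitely many connected components, and that any two points of a component are joined by a zigzag of specializations of bounded length. Schemes with locally finitely many irreducible components are zigzag-bounded. So are the spectra of all semi-local rings, and of all $\N$-graded rings whose degree zero part is a field.

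A sheaf is \emph{locally perfect-constant} if it is pro\'etale locally of the form $\underline N\otimes_{\underline{\Lambda_*}}\Lambda_X$ with $N\in\Perf_{\Lambda_*}$. Let $\BB=C(\beta\N,\R)$ be the Banach algebra of bounded real sequences. It is t-admissible by \cite[Lemma 6.10, Theorem 6.12]{HRS}.

\begin{theorem}[Theorems \ref{thm:lisse}, \ref{thm:test}]\label{intro:lisse}
For any scheme $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is zigzag-bounded.
\item For every condensed ring $\Lambda$, all lisse $\Lambda$-sheaves on $X$ are locally perfect-constant.
\item For every t-admissible $\Lambda$, the category $\Dlis(X,\Lambda)$ is closed under truncation.
\end{enumerate}
If $X$ is qcqs, it is enough to require \textup{(3)} for the single ring $\Lambda=\BB$.
\end{theorem}

This also gives the optimal form of the local constancy theorem \cite[Theorem 1.6(5)]{HRS}.

\begin{theorem}[Corollary \ref{cor:cons}]\label{intro:cons}
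For a quasi-separated scheme $X$, the following are equivalent:
\begin{enumerate}
\item Every constructible locally closed subscheme of an affine open of $X$ is zigzag-bounded.
\item For every t-admissible $\Lambda$, the category $\Dcons(X,\Lambda)$ is closed under truncation.
\item The category $\Dcons(X,\BB)$ is closed under truncation.
\end{enumerate}
The implication from \textup{(1)} to \textup{(2)} holds for all schemes.
\end{theorem}

Condition (1) can hold even if every non-empty constructible subset has uncountably many irreducible components, see Example \ref{ex:crosses}. For a fixed field of coefficients, still less is needed. Call a subset of $X$ \emph{pure} if it is closed and stable under generalization.

\begin{theorem}[Theorems \ref{thm:arch}, \ref{thm:nonarch}]\label{intro:fields}\leavevmode
\begin{enumerate}
\item Let $X$ be qcqs, and let $K$ be $\R$ or $\CC$. Then $\Dlis(X,K)$ is closed under truncation if and only if every pure subset of $X$ is open. In this case it is closed under truncation for every Hausdorff topological field $K$.
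\item Let $X$ be any scheme. Let $K$ be a field with a non-trivial non-archimedean absolute value, or an algebraic extension of $\Q_\ell$ with its colimit topology. Then $\Dlis(U,K)$ is closed under truncation for all open $U\subset X$ if and only if $X$ is locally connected.
\end{enumerate}
\end{theorem}

For $X=\Spec A$, the condition in (1) means that finitely generated flat $A$-modules are projective \cite[Tag 052U]{Stacks}. One would like a similar topological criterion for $\Dlis(X,\Q_\ell)$ on a single scheme $X$, without passing to open subschemes. We show that there is none.

\begin{theorem}[Section \ref{sec:ell}]\label{intro:ell}\leavevmode
\begin{enumerate}
\item For every set $P$ of primes there is a connected affine $\CC$-scheme $X$ of dimension at most $2$ such that $\Dlis(X,\Q_\ell)$ is closed under truncation if and only if $\ell\notin P$.
\item There are homeomorphic connected affine schemes $X_1,X_2$ of dimension $1$ such that, for every $\ell$, the category $\Dlis(X_1,\Q_\ell)$ is closed under truncation and $\Dlis(X_2,\Q_\ell)$ is not.
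\end{enumerate}
\end{theorem}

Several ideas come from earlier work. Families up to linkage appear in the work of Haine, Holzschuh, Lara, Mair, Martini and Wolf \cite[Theorem 4.18]{HHLMMW}, who show that they compute $\pi_0$ of the condensed homotopy type of a qcqs scheme. In that language, $X$ is zigzag-bounded if this condensed set is discrete. They also observe that unbounded zigzags make it non-trivial, and our schemes in Section \ref{sec:ell} are in the spirit of their example. The passage from local constancy to the t-structure is that of \cite{HRS}. The idea of spreading out lattices, used in Lemma \ref{lem:spread}, is taken from Hansen and Scholze \cite[Proposition 2.3 and the proof of Corollary 2.4]{HS}. They apply it to truncations of lisse sheaves on a connected scheme which acquire an integral structure on a finite \'etale cover.

\section{Prelude on sheaves and zigzags}

\subsection{Recollections}
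We follow the conventions of \cite{HRS}, including the set-theoretic ones. The letter $W$, possibly decorated, denotes a w-contractible affine scheme unless stated otherwise. We use the following facts from \cite[\S\S2, 4.2]{BS} and \cite[Example 3.1, Lemmas 4.1 and 4.5, Proposition 4.3, Corollary 4.8]{HRS}.

\begin{enumerate}
\item[(R1)] Every affine scheme has a pro\'etale cover by some $W$. Sheaves on $X_\proet$ are the same as presheaves on the objects $W\in X_\proet$ which take finite disjoint unions to products. The functor $\RG(W,-)$ is t-exact. Strict localizations are w-contractible.
\item[(R2)] The profinite set $\pi_0W$ is extremally disconnected. The closed points of $W$ form a closed subspace which maps homeomorphically onto $\pi_0W$.
\item[(R3)] Being lisse is pro\'etale local. One has $\Gamma(W,\Lambda)=\Lambda(\pi_0W)$, and $\RG(W,-)$ is an equivalence $\Dlis(W,\Lambda)\cong\Perf_{\Lambda(\pi_0W)}$, compatible with pullback.
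\item[(R4)] The t-exact pullback $\pi_W^*\colon\D(\pi_0W,\Lambda)\to\D(W,\Lambda)$ is fully faithful, and is an equivalence on lisse objects.
\item[(R5)] If $\Lambda$ is a Hausdorff topological ring, then $\Gamma(V,\Lambda)$ is the ring of continuous functions $|V|\to\Lambda$ for every scheme $V$.
\end{enumerate}

We also use that faithfully flat maps of affine schemes are topological quotient maps \cite[Tag 02JY]{Stacks}, and that a surjection from a profinite set onto an extremally disconnected one has a section.

\subsection{Zigzags}
Each affine open $U\subset X$ gives an open profinite subspace $U^\cons\subset X^\cons$. Families can be linked separately on the pieces of a finite clopen partition of $T$. Hence a scheme with an open cover by zigzag-bounded schemes is zigzag-bounded.

For $W\in X_\proet$, send each component of $W$ to the image of its closed point. By (R2), this is a family $c_W\colon\pi_0W\to X^\cons$. For a map $\varphi\colon W'\to W$ in $X_\proet$ we have
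\begin{equation}\label{eq:c}
c_{W'}\spe c_W\circ\pi_0(\varphi).
\end{equation}

Let $\dist(x,y)\in\N\cup\{\infty\}$ be the least length $n$ of a sequence $x=x_0,\dots,x_n=y$ in which, of any two neighbors, one specializes to the other. Suppose that $X$ is qcqs. Then $X^\cons$ is profinite, and
\[
R_X=\{(y,x)\mid y\spe x\}\subset X^\cons\times X^\cons
\]
is closed, because $y\spe x$ means that every quasi-compact open containing $x$ contains $y$. So if $A\subset X^\cons$ is closed, then so is $\{x\mid\dist(x,A)\le n\}$ for each $n\in\N$.

\begin{lemma}\label{lem:bounded}
For a qcqs scheme $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is zigzag-bounded.
\item There are a finite set $F\subset X$ and $n\in\N$ with $\dist(x,F)\le n$ for all $x\in X$.
\item $X$ has finitely many connected components, each of finite diameter for $\dist$.
\end{enumerate}
\end{lemma}

\begin{proof}
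Applying (1) to a surjective family gives (2). Assume (2). Consider the tuples $(x_0,\dots,x_{2n})$ with $x_{2n}\in F$ such that $x_{2i}$ and $x_{2i+2}$ specialize to $x_{2i+1}$ for all $i<n$. They form a closed subset of $(X^\cons)^{2n+1}$, which surjects onto $X^\cons$ via $x_0$. Any family lifts to this profinite set. It is therefore linked to a family with values in $F$, which is locally constant. This proves (1).

Under (2), the relation $\dist<\infty$ has finitely many classes, each of finite diameter. Each class is closed in $X^\cons$ and stable under specialization, hence closed in $X$. The classes are connected, so they are the connected components. This proves (3), and (3) clearly implies (2).
\end{proof}

\begin{lemma}\label{lem:height}
Let $X$ be qcqs, let $B\subset X^\cons$ be closed, and let $x_0\in X$ satisfy $\dist(x_0,B)\ge N$, where $1\le N\le\infty$. If $N=\infty$, assume that $B$ is pure. Then there is a continuous map $v\colon X^\cons\to\N\cup\{\infty\}$ with
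\[
v\le N,\qquad v(x_0)=0,\qquad v|_B=N,\qquad v(y)\le v(x)+1\ \text{ whenever }\dist(x,y)\le1.
\]
Here $\N\cup\{\infty\}$ is the one-point compactification of $\N$.
\end{lemma}

\begin{proof}
For $0\le j<N$, the set $B_j=\{x\mid\dist(x,B)<N-j\}$ is closed in $X^\cons$ and contains $B$. It equals $B$ if $N=\infty$. Choose a clopen $A_0\subset X^\cons$ containing $x_0$ and disjoint from $B_0$. Suppose that $A_j$ is disjoint from $B_j$ and $j+1<N$. Then the closed set $\{x\mid\dist(x,A_j)\le1\}$ is disjoint from $B_{j+1}$, so it lies in a clopen $A_{j+1}$ disjoint from $B_{j+1}$. Let $v(x)$ be the number of $j<N$ with $x\notin A_j$.
\end{proof}

\subsection{Fibers in families}
A \emph{lift} of a family $a\colon T\to X^\cons$ is an object $W\in X_\proet$ together with a family $b\colon T\to W^\cons$ mapping to $a$. Lifts exist: partition $T$ into finitely many clopens mapping to affine opens, and lift to w-contractible covers of these. For $M\in\Dlis(X,\Lambda)$, put
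\[
M_b=\RG(W,M)\otimes_{\Lambda(\pi_0W)}\Lambda(T)\in\Perf_{\Lambda(T)},
\]
using the composite $T\to W^\cons\to\pi_0W$.

\begin{lemma}\label{lem:fiber}
The isomorphism class of $M_b$ depends only on the linkage class of $a$.
\end{lemma}

\begin{proof}
Let $a\spe a'$, where $a=a'$ is allowed, and let $(W,b)$ and $(W',b')$ be lifts. It suffices to prove $M_b\cong M_{b'}$ locally on $T$. So we may assume that $b$ and $b'$ land in affine opens $V\subset W$ and $V'\subset W'$ which lie over the same affine open $U\subset X$. Choose a cover $W''\to V\times_UV'$, with projections $p\colon W''\to W$ and $q\colon W''\to W'$. The set
\[
\{(t,z)\in T\times (W'')^\cons\mid p(z)=b(t),\ q(z)\spe b'(t)\}
\]
is closed. It surjects onto $T$, since by flatness $b'(t)$ has a generalization in $V'$ lying over $a(t)$. A section gives a family $b''$ in $W''$ with $pb''=b$ and $qb''\spe b'$. The families $qb''$ and $b'$ induce the same map to $\pi_0W'$. Hence $M_b\cong M_{b''}\cong M_{b'}$ by (R3).
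\end{proof}

We write $M_a$ for this isomorphism class. In particular, each point $x$ gives a \emph{fiber} $M_x\in\Perf_{\Lambda_*}$, whose isomorphism class is invariant under specialization. It is computed by the t-exact functor of sections over a strict localization at $x$.

\section{Arbitrary coefficients}

In this section, $X$ is any scheme.

\begin{theorem}\label{thm:lisse}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{intro:lisse} are equivalent. If they hold and $\Lambda$ is t-admissible, then the heart of $\Dlis(X,\Lambda)$ consists of the sheaves which are pro\'etale locally of the form $\underline N\otimes_{\underline{\Lambda_*}}\Lambda_X$ for a finitely presented $\Lambda_*$-module $N$.
\end{theorem}

We first record a step from the proof of \cite[Theorem 6.2]{HRS}.

\begin{lemma}\label{lem:trunc}
If $\Lambda$ is t-admissible, then truncations of locally perfect-constant sheaves are locally perfect-constant.
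\end{lemma}

\begin{proof}
The functor $N\mapsto\underline N\otimes_{\underline{\Lambda_*}}\Lambda_X$ is t-exact, because its sections on $W$ are $N\otimes_{\Lambda_*}\Lambda(\pi_0W)$ and $\Lambda(\pi_0W)$ is flat over $\Lambda_*$. Since $\Lambda_*$ is regular coherent, $\Perf_{\Lambda_*}$ is closed under truncation, and its heart consists of the finitely presented modules \cite[Proposition 6.6 and its proof]{HRS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lisse}]
Assume (1). Let $M$ be lisse, let $W\in X_\proet$, and put $T=\pi_0W$. The closed points of $W$ give a lift of $c_W$, so $M_{c_W}=\RG(W,M)$. The family $c_W$ is linked to a family which takes a constant value $x_j$ on each piece $T_j$ of a finite clopen partition. A constant family has a constant lift. So Lemma \ref{lem:fiber} gives
\[
\RG(W,M)\otimes_{\Lambda(T)}\Lambda(T_j)\cong M_{x_j}\otimes_{\Lambda_*}\Lambda(T_j).
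\]
By (R3), $M$ is perfect-constant on the preimage of $T_j$ in $W$. This proves (2). Lemma \ref{lem:trunc} shows that (2) implies (3), and its proof gives the description of the heart.

Assume (3). We construct a coefficient ring which detects (1). Let $P(T)$ be the set of linkage classes of families on $T$. The functor $P$ takes finite disjoint unions to products, so it is a condensed set. Let $P^\delta$ be the discrete condensed set on $P(*)$. Using free condensed $\F_2$-vector spaces, put
\[
Q=\operatorname{coker}\big(\F_2[P^\delta]\to\F_2[P]\big),\qquad\Lambda=\F_2\oplus Q\quad\text{with }Q^2=0.
\]
For $t\in T$, consider the stalk functor $G\mapsto G_t=\colim G(T')$, where $T'$ runs through the clopen neighborhoods of $t$. It commutes with finite limits and all colimits of condensed sets. Thus $Q_t$ is the vector space with basis the complement of the image of $P(*)$ in $P_t$. Taking $T=*$ gives $Q(*)=0$. So $\Lambda_*=\F_2$ is a field, and $\Lambda$ is t-admissible.

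By \eqref{eq:c}, the classes of the families $c_W$ in $Q(\pi_0W)$ are compatible. They define a section $m\in\Gamma(X,\Lambda)$. By (3), the cokernel of $m\colon\Lambda_X\to\Lambda_X$ is lisse. Fix $W$ and $t\in T=\pi_0W$. The ring $\Lambda_t=\F_2\oplus Q_t$ is a localization of $\Lambda(T)$. Hence $\Lambda_t/(m_t)$ is a perfect $\Lambda_t$-module by (R1) and (R3).

Suppose that $m_t\ne0$. Then this module is not free, so its minimal free resolution over the local ring $\Lambda_t$ has finite positive length. The last differential $F\to F'$ is injective and has entries in $Q_t$. But it kills $Q_tF\neq0$, a contradiction.

So $m_t=0$, which means that $c_W$ is linked to a constant family near $t$. By compactness, $c_W$ is linked to a locally constant family. Finally, let $a$ be any family, with lift $(W,b)$. Then $a\spe c_W\circ\bar b$, where $\bar b$ is the map to $\pi_0W$ induced by $b$. This proves (1).
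\end{proof}

\section{Topological coefficients}

We now fix the coefficients. Over a field, closure under truncation is a statement about Betti numbers.

\subsection{Betti numbers}
Let $K$ be a Hausdorff topological field; in particular, inversion is continuous. Note that $K$ is t-admissible. For $M\in\Dlis(X,K)$, put $b_i(x)=\dim_K\HH^i(M_x)$.

Let $W\in X_\proet$ and $t\in\pi_0W$. The ring of germs at $t$ of continuous $K$-valued functions is local with residue field $K$. Take a minimal free complex representing $M$ over this ring, and spread it out. On a clopen neighborhood $W'\subset W$ of the component $t$ we obtain
\begin{equation}\label{eq:minimal}
M|_{W'}\cong\Big(\bigoplus_iK_{W'}^{\,r_i}[-i],\ d\Big),\qquad d(t)=0,
\end{equation}
where $d$ is a continuous matrix-valued function. On $W'$ we have $b_i\le r_i$. Equality holds for all $i$ exactly on the zero set of $d$.

\begin{lemma}\label{lem:betti}
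For $M\in\Dlis(X,K)$, the sets $\{b_i\ge r\}$ are pure. The following are equivalent:
\begin{enumerate}
\item All $b_i$ are locally constant.
\item $M$ is locally perfect-constant.
\item All truncations of $M$ are lisse.
\end{enumerate}
\end{lemma}

\begin{proof}
The $b_i$ are invariant under specialization. By \eqref{eq:minimal} they are upper semicontinuous on each $W$, hence on $X$. This gives the first claim. In the same way, the Euler characteristic $\sum(-1)^ib_i$ of any lisse sheaf is locally constant.

Under (1), the differential in \eqref{eq:minimal} vanishes near $t$, which gives (2). Lemma \ref{lem:trunc} shows that (2) implies (3). Under (3), the sheaf $\HH^i(M)$ is lisse, and its Euler characteristic is $b_i$. This gives (1).
\end{proof}

The next lemma is the mechanism of \cite[Remark 6.4]{HRS}.

\begin{lemma}\label{lem:pi0}
Suppose that $K$ contains a sequence of non-zero elements $\lambda_n\to0$. If $X$ is qcqs and $\Dlis(X,K)$ is closed under truncation, then $\pi_0X$ is finite.
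\end{lemma}

\begin{proof}
Otherwise $X$ contains pairwise disjoint non-empty clopens $C_0,C_1,\dots$. The function $f=\sum\lambda_n1_{C_n}$ is continuous. Its zero set is not open, since $\bigcup C_n$ is not quasi-compact. So the cone of $f\colon K_X\to K_X$ violates Lemma \ref{lem:betti}(1).
\end{proof}

\subsection{Archimedean fields}

\begin{theorem}\label{thm:arch}
If every pure subset of a scheme $X$ is open, then $\Dlis(X,K)$ is closed under truncation for every Hausdorff topological field $K$. Conversely, let $X$ be qcqs and let $K$ be $\R$ or $\CC$. If $\Dlis(X,K)$ is closed under truncation, then every pure subset of $X$ is open.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:betti}. For the second, Lemma \ref{lem:pi0} allows us to assume that $X$ is connected. Suppose that $B$ is pure, non-empty and different from $X$. Apply Lemma \ref{lem:height} with $N=\infty$ and some $x_0\notin B$. Let $f=1/(1+v)$, a continuous function $X^\cons\to[0,1]$.

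For $(y,x)\in R_X$, the values $v(x)$ and $v(y)$ are both finite or both infinite. Put $u(y,x)=f(y)/f(x)$ in the first case and $u(y,x)=1$ in the second. The function $u\colon R_X\to K^\times$ is locally constant where $v$ is finite, and everywhere it satisfies
\[
|u(y,x)-1|\le f(y).
\]
Hence it is continuous. Moreover $u(z,y)u(y,x)=u(z,x)$ and $u(y,x)f(x)=f(y)$.

Define $\mathcal L(W)=C(\pi_0W,K)$. For $\varphi\colon W'\to W$, use \eqref{eq:c} to define the restriction map by
\[
s\longmapsto u\big(c_{W'},c_W\circ\pi_0(\varphi)\big)\cdot\big(s\circ\pi_0(\varphi)\big).
\]
By (R1), this is a sheaf of $K_X$-modules. Its restriction to $W$ is free on the section $1\in\mathcal L(W)$, so it is lisse. The functions $f\circ c_W$ define a map $K_X\to\mathcal L$. The fiber of its cone at $x$ is non-zero exactly when $f(x)=0$. This is the case on $B$ and not at $x_0$. As $X$ is connected, this contradicts Lemma \ref{lem:betti}.
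\end{proof}

\subsection{A single test ring}

\begin{theorem}\label{thm:test}
If $X$ is qcqs and $\Dlis(X,\BB)$ is closed under truncation, then $X$ is zigzag-bounded.
\end{theorem}

\begin{proof}
The topological ring $\R$ is a direct factor of $\BB$. So every pure subset of $X$ is open by Theorem \ref{thm:arch}. Connected components are pure, so they are open and finite in number. We may thus assume that $X$ is connected. Then its only pure subsets are $\emptyset$ and $X$. Fix $x_0\in X$.

We claim that a lisse $\BB$-sheaf $I$ with $I_{x_0}=0$ is zero. For $T=\pi_0W$ we have $\BB(T)=C(T\times\beta\N,\R)$. The maximal ideals of this ring are the points of $T\times\beta\N$. The points at which the perfect complex $\RG(W,I)$ has non-zero fiber form a closed subset, which is empty only if the complex is zero. Its image in $T$ is closed, and it is the set of $t$ at which the fiber of $I$ in $\Perf_\BB$ is non-zero. Hence $\{x\mid I_x\ne0\}$ is closed in $X$. It is pure by Lemma \ref{lem:fiber} and misses $x_0$, so it is empty. The claim follows.

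Suppose that $X$ is not zigzag-bounded. By Lemma \ref{lem:bounded}, there are points $y_n$ with $\dist(x_0,y_n)\ge n^2$ for all $n\ge1$. Apply Lemma \ref{lem:height} with $B=\{y_n\}$ and $N=n^2$, and divide by $n$. We get locally constant functions $h_n\colon X^\cons\to[0,n]$ with
\begin{equation}\label{eq:h}
h_n(x_0)=0,\qquad h_n(y_n)=n,\qquad |h_n(y)-h_n(x)|\le1/n\quad\text{for }y\spe x.
\end{equation}
Put $\delta=(n^{-2})_n\in\BB$. Multiplication by $\delta$ is injective on $\BB_X$, so $Q=\BB_X/\delta\BB_X$ is lisse.

A sequence of continuous real functions tending uniformly to zero defines a continuous map to $\BB$. Therefore both
\[
\delta h=(n^{-2}h_n)_n\colon X^\cons\to\BB\qquad\text{and}\qquad R_X\to\BB,\quad(y,x)\mapsto(h_n(y)-h_n(x))_n
\]
are continuous. By \eqref{eq:c} and the continuity of the second map, the classes of the functions $\delta h\circ c_W$ in $Q(W)$ are compatible. They define a map $s\colon\BB_X\to Q$.

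By assumption the cokernel of $s$ is lisse, and hence so is its image $I$. The fiber $I_{x_0}$ is generated by the class of $\delta h(x_0)=0$. The claim gives $s=0$.

Choose a cover $W\to X$. Then $\delta h\circ c_W=\delta g$ for a continuous map $g\colon\pi_0W\to\BB$. As $g$ is bounded, there is a constant $C$ with $h_n\circ c_W\le C$ for all $n$. Every point of $X$ specializes to a point in the image of $c_W$. So \eqref{eq:h} gives $n=h_n(y_n)\le C+1$ for all $n$, which is absurd.
\end{proof}

\subsection{Non-archimedean fields}

\begin{theorem}\label{thm:nonarch}
Let $K$ be a field with a non-trivial non-archimedean absolute value, or an algebraic extension of $\Q_\ell$ with its colimit topology. A scheme $X$ is locally connected if and only if $\Dlis(U,K)$ is closed under truncation for all open $U\subset X$.
\end{theorem}

The proof rests on a lemma which will be used again in Section \ref{sec:ell}. Let $K$ carry a non-trivial non-archimedean absolute value, with valuation ring $\mathcal O$. A \emph{local system} on a scheme $Y$ is a pro\'etale locally free $K_Y$-module of finite rank. A \emph{lattice} in it is an $\mathcal O_Y$-submodule which is locally generated by a $K_Y$-basis.

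\begin{lemma}\label{lem:spread}
Let $X$ be affine and $M\in\Dlis(X,K)$. Suppose that $b_i\le r_i$ on $X$ for integers $r_i$, almost all zero, and let $Z=\{x\mid b_i(x)=r_i\text{ for all }i\}$. Let $Y=\lim U_\alpha$ be a cofiltered limit of affine \'etale $X$-schemes. Assume that $Y$ maps into $Z$, and that the local systems $\HH^i(M)|_Y$ admit lattices. Then, for some $\alpha$, the preimage of $X\setminus Z$ in $U_\alpha$ is a union of clopen subsets of $U_\alpha$.
\end{lemma}

\begin{proof}
Subscripts $Y$ and $\alpha$ denote base change from $X$ to $Y$ and $U_\alpha$; these base changes need not be w-contractible. We use that a cofiltered limit of non-empty affine schemes is non-empty.

Choose a cover $W_0\to X$. The preimage of $Z$ is a closed union of connected components. By compactness, it lies in a clopen $W\subset W_0$ on which $M$ has a presentation \eqref{eq:minimal} with ranks $r_i$. The differential $d$ vanishes exactly over $Z$. As $(W_0\setminus W)_Y$ is empty, the map $W_\alpha\to U_\alpha$ is faithfully flat for large $\alpha$.

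Choose a cover $W'\to W\times_XW$, with projections $p,q$ to $W$. By (R3), the canonical isomorphism between the two pullbacks of $M|_W$ is represented by a chain map. This is a continuous function $g\colon W'\to\prod_i\mathrm{Mat}_{r_i}(K)$ with
\[
g\cdot(d\circ p)=(d\circ q)\cdot g.
\]
Put $G=\prod\GL_{r_i}(K)$ and $G_0=\prod\GL_{r_i}(\mathcal O)$. The subset $G_0$ is open in $\prod\mathrm{Mat}_{r_i}(K)$.

On $W_Y$ we have $d=0$, so the sheaves $\HH^i(M)$ are trivialized there. The lattices then define a locally constant map $W_Y\to G/G_0$. Lift it to a locally constant map $\theta\colon W_Y\to G$. It comes from some $W_\alpha$, as it is given by a finite clopen partition. Consider the function
\[
g'=(\theta\circ q)^{-1}\cdot g\cdot(\theta\circ p)\quad\text{on }W'_\alpha.
\]
On $W'_Y$, the map $g$ is the descent isomorphism of the sheaves $\HH^i(M)|_Y$. It respects the lattices, so $g'$ takes values in $G_0$ there. Thus the closed subset $\{g'\notin G_0\}\subset W'_\alpha$ has empty preimage in $W'_Y$. After increasing $\alpha$, it is empty.

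Let $d'=\theta^{-1}d\theta$ on $W_\alpha$, and let $\|d'\|$ be the largest absolute value of its entries. We have $d'\circ q=g'(d'\circ p)g'^{-1}$ with $g'\in G_0$, and $W'_\alpha$ surjects onto $W_\alpha\times_{U_\alpha}W_\alpha$. So $\|d'\|$ is constant on the fibers of $W_\alpha\to U_\alpha$. For $\varepsilon>0$, the set $\{\|d'\|\ge\varepsilon\}$ is clopen by the ultrametric inequality. It therefore descends to a clopen subset of $U_\alpha$. The union of these subsets is the preimage of $X\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonarch}]
If all $\Dlis(U,K)$ are closed under truncation, then each affine open has finitely many connected components by Lemma \ref{lem:pi0}. These components are open and form a basis, so $X$ is locally connected.

Conversely, let $X$ be locally connected. Open subschemes inherit this property. By Lemma \ref{lem:betti}, it suffices to show that the Betti numbers of each $M\in\Dlis(X,K)$ are locally constant. We may assume that $X$ is affine. If $K$ is algebraic over $\Q_\ell$ with the colimit topology, then $M$ comes from a finite subextension \cite[Proposition 5.2, Lemma 5.6]{HRS}. So we may assume that the topology of $K$ comes from an absolute value.

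Suppose that the Betti numbers are not constant near $x_0$, and put $r_i=b_i(x_0)$. After shrinking $X$, we have $b_i\le r_i$. Let $Z$ be as in Lemma \ref{lem:spread}; it is pure. Let $C$ be the closure of $X\setminus Z$, with its reduced structure. Then $x_0\in C$. Let $x$ be the generic point of an irreducible component of $C$ through $x_0$. Since $Z$ is stable under generalization, $x\in Z$.

Local systems on a strict localization at $x$ are trivial, so Lemma \ref{lem:spread} applies to it. We get an affine \'etale map $f\colon U\to X$, with $x$ in its image, such that $f^{-1}(X\setminus Z)$ is a union of clopens of $U$.

The local ring $\mathcal O_{C,x}$ is a field. So the finitely presented \'etale map $U\times_XC\to C$ is finite over $\Spec\mathcal O_{C,x}$, and hence over a neighborhood of $x$. After shrinking $X$ around $x$, we may assume that this map is finite and that $f$ is surjective.

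Let $D\subset f^{-1}(X\setminus Z)$ be clopen in $U$. Then $f(D)$ is open because $f$ is \'etale. It is closed because $D$ is a closed subset of $U\times_XC$. Thus $X\setminus Z$ is a union of clopens of $X$, and the connected component of $x$ lies in $Z$. This component is open, which contradicts $x\in C$.
\end{proof}

\begin{remark}
One can also deduce the theorem from Lemma \ref{lem:spread} by using Gabber's theorem that schemes \'etale over a locally connected scheme are locally connected, see \cite{Gra}.
\end{remark}

\begin{example}
The three conditions on $X$ found so far are different.

(1) Let $C_n$ be a chain of $n$ affine lines over $\CC$, and let $X=\prod_nC_n$ over $\CC$. The projections are surjective and do not increase distances, so $X$ is not zigzag-bounded. Let $Z\subset X$ be pure and non-empty. The fibers of $X\to\prod_{n>N}C_n$ are connected and Noetherian, so $Z$ contains every fiber which it meets. Hence $Z$ surjects onto $C_1\times\dots\times C_N$ for all $N$. It is dense, and so $Z=X$. Thus $\Dlis(X,\R)$ is closed under truncation and $\Dlis(X,\BB)$ is not.

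(2) Every spectral space is the spectrum of a ring \cite{Hoc}. Let $X$ be an affine scheme homeomorphic to the real spectrum of $\R[t]$. It is connected, and the open intervals give a basis of connected opens. The subset $\bigcap_n\{|t|<1/n\}=\bigcap_n\{|t|\le1/n\}$ is pure, non-empty and proper. Thus $\Dlis(X,\Q_\ell)$ is closed under truncation and $\Dlis(X,\R)$ is not.
\end{example}

\section{Constructible sheaves}

The constructible case reduces to the lisse case, for each coefficient ring separately.

\begin{proposition}\label{prop:cons}
Let $X$ be a scheme and $\Lambda$ a condensed ring. Suppose that $\Dlis(Y,\Lambda)$ is closed under truncation for every constructible locally closed subscheme $Y$ of an affine open of $X$. Then $\Dcons(X,\Lambda)$ is closed under truncation. The converse holds if $X$ is quasi-separated.
\end{proposition}

\begin{proof}
The first statement holds because restriction to a stratum is t-exact.

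For the converse, let $\iota\colon Y\to X$ be the inclusion, let $M\in\Dlis(Y,\Lambda)$, and put $N=\tau^{\le0}M$. As $X$ is quasi-separated, $Y$ meets each affine open in a constructible set. So $\iota_!M$ is constructible \cite[Lemma 3.4]{HRS}, and hence so is $N=\iota^*\tau^{\le0}\iota_!M$. We must show that $N$ is lisse.

Let $W\in Y_\proet$. By (R4), $M|_W=\pi_W^*M_0$ for some $M_0$. Then $N|_W=\pi_W^*N_0$ with $N_0=\tau^{\le0}M_0$. Choose a finite constructible stratification of $W$ along which $N$ is lisse. Let $W'$ be a disjoint union of w-contractible affine covers of the strata. The induced map $f\colon\pi_0W'\to\pi_0W$ is surjective, and $\pi_{W'}^*f^*N_0=N|_{W'}$ is lisse. By (R4), $f^*N_0$ is lisse. Since $f$ has a section, $N_0$ is lisse, and so is $N|_W$.
\end{proof}

\begin{corollary}\label{cor:cons}
Theorem \ref{intro:cons} holds.
\end{corollary}

\begin{proof}
The schemes $Y$ in Proposition \ref{prop:cons} are qcqs. Apply Theorems \ref{thm:lisse} and \ref{thm:test} to them.
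\end{proof}

\begin{example}\label{ex:crosses}
Let $k$ be a field and
\[
X=\Spec k[x_1,y_1,x_2,y_2,\dots]/(x_iy_i\mid i\ge1).
\]
A constructible locally closed subset has the form $Y=Y_0\times_kX_{>n}$. Here $Y_0$ is of finite type, and $X_{>n}$ is defined like $X$ using the indices $i>n$. The scheme $X_{>n}$ is the union of uncountably many coordinate subspaces $A$, one for each choice of $x_i$ or $y_i$ for all $i>n$. The irreducible components of $Y$ are the products $Y'\times_kA$, where $Y'$ is an irreducible component of $Y_0$. So there are uncountably many if $Y\neq\emptyset$.

Each $Y'\times_kA$ contains the generic point of $Y'\times\{0\}$. Hence every point of $Y$ has distance at most $2$ from a fixed finite set. Therefore $\Dlis(X,\Lambda)$ and $\Dcons(X,\Lambda)$ are closed under truncation for all t-admissible $\Lambda$.
\end{example}

\section{Dependence on $\ell$ and on residue fields}\label{sec:ell}

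We prove Theorem \ref{intro:ell}. The examples contain an infinite chain of lines which accumulates on a scheme of finite type. Whether Betti numbers can jump in the limit is decided by monodromy.

\subsection{Schemes attached to simplicial complexes}
Let $\Delta$ be a finite connected simplicial complex with vertex set $I$. For a simplex $\sigma$, let $Y_\sigma\subset\A^I_\CC$ be the affine subspace given by $\sum x_i=1$ and $x_i=0$ for $i\notin\sigma$. Let $Y_\Delta=\bigcup Y_\sigma$, with its reduced structure. Simplicial maps induce linear maps between these schemes. The opens $U_i=\{x_i\ne0\}$ cover $Y_\Delta$, and the nerve of this cover is $\Delta$.

A \emph{cocycle} on $\Delta$ consists of matrices $g_{ji}\in\GL_r(\Q_\ell)$ for $\{i,j\}\in\Delta$ such that $g_{kj}g_{ji}=g_{ki}$ whenever $\{i,j,k\}\in\Delta$. It defines a local system $V_g$ on $Y_\Delta$ which is trivial on each $U_i$. It also defines a monodromy representation of $\pi_1(\Delta)$, and every representation in $\GL_r(\Q_\ell)$ arises in this way.

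\begin{lemma}\label{lem:cocycle}
Every $\Q_\ell$-local system on $Y_\Delta$ is isomorphic to some $V_g$. If the monodromy of $g$ has bounded image, then $V_g$ admits a lattice.
\end{lemma}

\begin{proof}
Each $Y_\sigma$ is a normal variety with trivial \'etale fundamental group. So a local system $V$ is trivial on it, by \cite[Lemmas 7.4.7, 7.4.10]{BS}. A basis of the fiber at the vertex $i$ thus extends uniquely to each $Y_\sigma$ with $i\in\sigma$, compatibly with intersections. These bases glue on the union: after trivializing $V$ locally, this is the gluing of continuous functions along a finite closed cover, by (R5). We obtain a basis of $V|_{U_i}$. The transition matrix on $U_i\cap U_j$ is constant, because it is constant on each $Y_\sigma$ with $i,j\in\sigma$, and all of these contain the vertex $i$.

A bounded group stabilizes a lattice in $\Q_\ell^r$. Transporting this lattice along a spanning tree conjugates the cocycle into $\GL_r(\Z_\ell)$.
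\end{proof}

Let $\gamma=(\gamma_0,\gamma_1,\dots)$ be an infinite edge path in $\Delta$, with $\gamma_n\ne\gamma_{n+1}$. Put $\Delta_0=\Delta$. For $n\ge1$, obtain $\Delta_n$ from $\Delta$ by adding new vertices $a_0,\dots,a_{n-1}$ and the edges of the path $a_0,\dots,a_{n-1},\gamma_n$. Let $\Delta_{n+1}\to\Delta_n$ send $a_n$ to $\gamma_n$ and fix the other vertices. Define the reduced affine scheme
\[
X=X(\Delta,\gamma)=\lim_nY_{\Delta_n}.
\]
It contains $Y=Y_\Delta$ as a closed subscheme, and the projection $\rho\colon X\to Y_{\Delta_0}$ is a retraction.

The coordinate of the vertex $a_n$ is compatible with the transition maps, and defines a function $z_n$ on $X$. The common zero set of the $z_n$ is $Y$. Its complement $L$ is the union of the closed lines $L_n$ through $a_n$ and $a_{n+1}$. The set $L$ is connected. It is not quasi-compact, since it is covered by the opens $S_n=\{z_n\neq0\}$ and $a_n$ lies only in $S_n$. So the closure of $L$ meets $Y$, and $X$ is connected.

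\begin{proposition}\label{prop:spiral}\leavevmode
\begin{enumerate}
\item Suppose that there are a cocycle $g$ and non-zero vectors $v_n\in\Q_\ell^r$ with $v_{n+1}=g_{\gamma_{n+1}\gamma_n}v_n$ and $v_n\to0$. Then $\Dlis(X,\Q_\ell)$ is not closed under truncation.
\item Let $\Delta'\subset\Delta$ be a connected subcomplex containing the path $\gamma$. Suppose that $\pi_1(\Delta')$ has bounded image in every finite-dimensional $\Q_\ell$-representation of $\pi_1(\Delta)$. Then $\Dlis(X,\Q_\ell)$ is closed under truncation.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that $\rho^{-1}(U_i)$ is the disjoint union of $U_i$ and the sets $S_n$ with $\gamma_n=i$. Each such $S_n$ is clopen in $\rho^{-1}(U_i)$, being the intersection with $L_{n-1}\cup L_n$ (where $L_{-1}=\emptyset$). As $v_n\to0$, the function
\[
s_i=\sum_{\gamma_n=i}v_n1_{S_n}\colon\rho^{-1}(U_i)\to\Q_\ell^r
\]
is continuous. On overlaps we have $s_j=g_{ji}s_i$. So we get a section of $\rho^*V_g$ with zero set $Y$. The cone of this section has non-constant Betti numbers on the connected scheme $X$. Now apply Lemma \ref{lem:betti}.

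For (2), let $M$ be lisse. Its Betti numbers are invariant under specialization, so they are constant on $Y$ and on $L$. Let $r_i$ be their values on $Y$. By semicontinuity, $b_i\le r_i$ on $L$. Suppose that one of these inequalities is strict.

Restrict $M$ to $X'=X(\Delta',\gamma)=Y_{\Delta'}\cup L$. The set $Z$ of Lemma \ref{lem:spread} is then $Y_{\Delta'}$. The sheaves $\HH^i(M)|_Y$ are local systems by Lemma \ref{lem:betti}. By the hypothesis and Lemma \ref{lem:cocycle}, their restrictions to $Y_{\Delta'}$ admit lattices. Consider the affine opens
\[
\Omega_n=\{z_0+\dots+z_n\ne1\}=X'\setminus(L_0\cup\dots\cup L_{n-1}),\qquad n\ge1.
\]
Their limit is reduced and maps into $Y_{\Delta'}$, so Lemma \ref{lem:spread} applies. It shows that some $L\cap\Omega_n$ is a union of clopens of $\Omega_n$. But $L\cap\Omega_n$ is connected, so it would itself be clopen, and hence quasi-compact. This is false. Thus the Betti numbers of $M$ are constant.
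\end{proof}

\subsection{Dependence on $\ell$}
For a prime $p$, let
\[
\Gamma_p=\langle h,u,v\mid huh^{-1}=u^{p^2},\ h^{-1}vh=v^{p^2},\ whw^{-1}=h^{-1}\rangle,\qquad w=uvu.
\]
These are familiar relations in $\mathrm{SL}_2(\Z[1/p])$. They are satisfied by
\begin{equation}\label{eq:rep}
h=\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix},\qquad
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:group}
If $\ell\ne p$, then $h^\Z$ has bounded image under every homomorphism $\Gamma_p\to\GL_r(\Q_\ell)$.
\end{lemma}

\begin{proof}
First, every homomorphism $\Z[1/p]\to\GL_r(\Q_\ell)$ is bounded. Indeed, its image spans a finite-dimensional commutative algebra. Over a finite extension $E/\Q_\ell$, the representation therefore splits into generalized eigenspaces. On each of them it has the form $a\mapsto\chi(a)\exp(aN)$, with a character $\chi\colon\Z[1/p]\to E^\times$ and $N$ nilpotent. The valuation of $\chi$ is a homomorphism $\Z[1/p]\to\Z$, hence zero. The polynomial $\exp(aN)$ is bounded for $a\in\Z[1/p]\subset\Z_\ell$.

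The subgroups $A=\bigcup_nh^{-n}u^\Z h^n$ and $B=\bigcup_nh^nv^\Z h^{-n}$ of $\Gamma_p$ are quotients of $\Z[1/p]$, so they have bounded image. They are normalized by $h$. For all $n\in\Z$ we get
\[
h^{2n}w=h^nwh^{-n}\in ABA.
\]
So $h^{2\Z}$ has bounded image, and hence so does $h^\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:ell}(1)]
Triangulate the presentation complex of $\Gamma_p$ so that the loop $h$ is a subcomplex. This gives a finite $2$-dimensional complex $\Delta$ with $\pi_1(\Delta)=\Gamma_p$, and an embedded circle $\Delta'$ representing $h$. Let $\gamma$ run around $\Delta'$ forever, and put $X_p=X(\Delta,\gamma)$.

For $\ell\ne p$, Lemma \ref{lem:group} and Proposition \ref{prop:spiral}(2) show that all lisse $\Q_\ell$-sheaves on $X_p$ have constant Betti numbers. For $\ell=p$, take a cocycle with monodromy \eqref{eq:rep}. The monodromy of one turn has an eigenvector $v_0$ with eigenvalue $p$, and its transports along $\gamma$ tend to zero. By Proposition \ref{prop:spiral}(1), some lisse $\Q_p$-sheaf on $X_p$ has non-constant Betti numbers.

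Choose a $\CC$-point of $X_p$, with maximal ideal $\mathfrak m_p\subset\mathcal O(X_p)$. Put
\[
X=\Spec\Big(\CC\oplus\bigoplus_{p\in P}\mathfrak m_p\Big),\qquad\mathfrak m_p\mathfrak m_q=0\quad\text{for }p\ne q.
\]
If $P$ is empty, this is a point. Otherwise it is the union of the closed subschemes $X_p$, which meet in one point, because a prime ideal contains all but at most one $\mathfrak m_p$. So $X$ is connected of dimension at most $2$, and each $X_p$ is a retract of it.

If $\ell\notin P$, the Betti numbers of a lisse $\Q_\ell$-sheaf are constant on each $X_p$, hence on $X$. If $\ell\in P$, pull back a sheaf with non-constant Betti numbers along the retraction to $X_\ell$. Lemma \ref{lem:betti} finishes the proof.
\end{proof}

\subsection{Two homeomorphic curves}

\begin{proof}[Proof of Theorem \ref{intro:ell}(2)]
Let $e_n\in\{0,1\}$ be the parity of $n$, and put $\bar\N=\N\cup\{\infty\}$. Let $B$ be the ring of eventually constant sequences $(f_n)_{n\ge0}$ in $\CC[x]$, so that $\Spec B=\A^1_\CC\times\bar\N$. Define subrings
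\begin{align*}
A_1&=\{f\in B\mid f_n(e_{n+1})=f_{n+1}(e_{n+1})\text{ for all }n\},\\
A_2&=\{f\in B\mid f_n(e_{n+1})=\overline{f_{n+1}(e_{n+1})}\text{ for all }n\}.
\end{align*}
In this proof, put $X_j=\Spec A_j$ for $j=1,2$.

Both subrings contain $\R[x]$ and the ideal $x(x-1)B$. The ring $B$ is generated over $\R[x]$ by $\sqrt{-1}$ and idempotents, so it is integral over $A_j$. Hence $\Spec B\to X_j$ is a closed surjection, and it is an isomorphism away from $x\in\{0,1\}$. In both cases it identifies $(e_{n+1},n)$ with $(e_{n+1},n+1)$ for all $n$. There are no other identifications, as one sees using sequences of linear polynomials which take values in $\{0,1\}$ at $0$ and $1$. So $X_1$ and $X_2$ are the same topological quotient of $\Spec B$, and they have dimension $1$.

Let $\Delta$ be a single edge with vertices $0,1$, and let $\gamma_n=e_n$. Then $Y_{\Delta_n}$ is a chain of $n+1$ lines. Its ring of functions consists of the tuples $(f_0,\dots,f_n)$ satisfying the conditions of $A_1$, and the transition maps repeat the last entry. So $X_1=X(\Delta,\gamma)$. It is connected, and $\Dlis(X_1,\Q_\ell)$ is closed under truncation by Proposition \ref{prop:spiral}(2).

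Now consider the finite \'etale double cover $\tilde X=\Spec(A_2\otimes_\R\CC)$ of $X_2$. The map $f\otimes z\mapsto(zf,z\bar f)$ identifies its ring of functions with
\[
\{(f^+,f^-)\in B\times B\mid f^\pm_n(e_{n+1})=f^\mp_{n+1}(e_{n+1})\text{ for all }n\}.
\]
As before, $\tilde X$ is the topological quotient of $\A^1_\CC\times\bar\N\times\{\pm\}$ by the identifications
\[
(e_{n+1},n,\pm)\sim(e_{n+1},n+1,\mp),\qquad(e,\infty,+)\sim(e,\infty,-)\quad(e=0,1).
\]
Cover it by $V_0=\{x\ne1\}$ and $V_1=\{x\ne0\}$. On $V_0\cap V_1$, let $g$ be the locally constant function with value $\ell$ on the sheet $+$ and value $1$ on the sheet $-$. It defines a $\Q_\ell$-local system $\mathcal L$ of rank one. Define functions $s_e\colon V_e\to\Q_\ell$, constant on each line, by
\[
(s_0,s_1)=\begin{cases}
(\ell^m,\ell^{m+1})&\text{on the line }(2m,+),\\
(\ell^{m+1},\ell^{m+1})&\text{on the line }(2m+1,-),\\
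(0,0)&\text{on all other lines.}
\end{cases}
\]
They respect the identifications, are continuous, and satisfy $s_1=gs_0$. So they define a section of $\mathcal L$. Let $M$ be its cone. The sum of the Betti numbers of $M$ is $0$ where the section is non-zero, and $2$ elsewhere.

The pushforward of $M$ along the finite \'etale map $\tilde X\to X_2$ is lisse \cite[Corollary 4.6]{HRS}. The sum of its Betti numbers is $2$ on the lines with $n<\infty$, and $4$ on the line with $n=\infty$. Since $X_2$ is connected, Lemma \ref{lem:betti} shows that $\Dlis(X_2,\Q_\ell)$ is not closed under truncation.
\end{proof}

\end{document}
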